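\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Steady generalized Ricci solitons]{Steady Generalized Ricci Solitons with Few Symmetries in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the compact three-dimensional steady generalized Ricci solitons that have one Killing field, and the complete ones that have two, extending the $SO(3)$-invariant classification of Cochran--Womack. With no symmetry assumption, we show that a complete soliton is compact exactly when its dilaton constant is positive, and that the known solitons on $S^3$ form a connected component of the moduli space. For $n$-forms on $n$-manifolds, we construct non-round $SO(n)$-invariant solitons on $S^n$ for every $n\geq4$.
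\end{abstract}

\maketitle

\section{Introduction}

A \emph{steady generalized Ricci soliton} consists of a connected Riemannian manifold $(M,g)$, a closed $3$-form $H$ and a vector field $X$ such that
\begin{equation}\label{eq:grs}
\Ric-\tfrac14H^2+\tfrac12\mathcal L_Xg=0,\qquad d^*H+i_XH=0,
\end{equation}
where $H^2_{ij}=H_{ikl}H_j{}^{kl}$. These are the fixed points of the generalized Ricci flow modulo diffeomorphisms. We always assume $H\not\equiv0$.

In dimension three, writing $H=q\,dV_g$ locally turns the second equation into $dq=qX^\flat$, so $H$ has no zeros. As in \cite{CW}, we can then write $H=\sqrt2e^f\,dV_g$ and $X=\nabla f$, and \eqref{eq:grs} becomes the case $n=3$ of
\begin{equation}\label{eq:sol}
\Ric+\nabla^2f=e^{2f}g\qquad\text{on }M^n .
\end{equation}
By the contracted Bianchi identity, the quantity
\begin{equation}\label{eq:lambda}
\lambda=\Delta f-|\nabla f|^2+(n-1)e^{2f}
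\end{equation}
is constant. It is called the \emph{dilaton constant}.

Cochran and Womack \cite{CW} classified the complete solitons with $SO(3)$ symmetry. Up to homothety and quotients, they are the Bismut flat $S^3$ and one rotationally symmetric soliton on $\R^3$ for each $\lambda\leq0$, normalized by $f=0$ at the origin. In this paper we weaken the symmetry hypothesis, which brings in a second family. For $\kappa\in\R$, let $s(t)$ solve $s''+\kappa s=0$ with $s(0)=0$ and $s'(0)=1$. Put $c=s'$ and $D=c^2+s^2$, and set
\begin{equation}\label{eq:model}
g_\kappa=dt^2+\frac{s^2\,d\alpha^2+c^2\,d\beta^2}{D},\qquad e^f=\frac{\sqrt2}{D},\qquad \alpha\in\R/2\pi\mathbb Z .
\end{equation}
This is a soliton with $\lambda=4\kappa$. For $\kappa\leq0$ we take $t\geq0$ and $\beta\in\R$, and get a complete metric on $\R^3$. For $\kappa>0$ we take $0\leq t\leq\pi/(2\sqrt\kappa)$ and $\beta$ of period $2\pi/\kappa$, and get a smooth metric on $S^3$, which is round for $\kappa=1$.

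\begin{thm}\label{thm:main}
Let $(M^3,g,H,X)$ be a complete steady generalized Ricci soliton with $H\not\equiv0$, and let $\widetilde M$ be its universal cover.
\begin{itemize}
\item[(a)] $M$ is compact if and only if $\lambda>0$. In that case $\operatorname{diam}M\leq\pi\sqrt{28/(3\lambda)}$.
\item[(b)] If $\lambda>0$ and $\widetilde M$ has a nonzero Killing field, then $\widetilde M$ is homothetic to $(S^3,g_\kappa)$ for some $\kappa>0$.
\item[(c)] If $\lambda\leq0$ and $\widetilde M$ has two linearly independent Killing fields preserving $H$, then $\widetilde M$ is homothetic either to $(\R^3,g_\kappa)$ for some $\kappa\leq0$, or to one of the rotationally symmetric solitons on $\R^3$ above.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:local}
In the space of all steady generalized Ricci solitons on $S^3$, with the $C^\infty$ topology, those homothetic to some $g_\kappa$ form an open and closed subset. In particular, every soliton that can be joined to the Bismut flat sphere by a path of solitons is homothetic to some $g_\kappa$.
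\end{thm}

The metrics \eqref{eq:model} are not new. For $\kappa>0$ they appear in physics as marginal deformations of the $SU(2)$ WZW model \cite{HS,GK}, and they are the solitons that Streets \cite{S19} obtained from pluriclosed flow on Hopf surfaces. For $\kappa\leq0$ they are the solitons of Pino Carmona \cite{PC}, who proved uniqueness among diagonal cylindrical metrics. The first rotationally symmetric examples are due to Podest\`a and Raffero \cite{PR}.

Streets \cite{S26} showed that every compact three-dimensional soliton is diffeomorphic to a spherical space form, and recorded the conjecture that the family above contains all solitons on $S^3$. For the related problem on complex surfaces, see \cite{ZZ}. Lee \cite{Lee} found the nine infinitesimal deformations of the Bismut flat sphere and showed that some are obstructed. Theorem \ref{thm:main}(b) proves the conjecture for solitons with any continuous symmetry, and Theorem \ref{thm:local} proves it near the whole known family. We do not prove the conjecture in full: a counterexample would have a finite isometry group and lie in another component of the moduli space. We also do not classify the noncompact solitons with only one Killing field.

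In dimension $n$, equation \eqref{eq:sol} describes the steady gradient solitons of the Ricci flow coupled to an $n$-form \cite[\S3]{CW}. Cochran and Womack reported numerical evidence for non-round compact $SO(n)$-invariant solutions when $n\geq4$. We prove that they exist in all of these dimensions.

\begin{thm}\label{thm:high}
For every $n\geq4$, equation \eqref{eq:sol} has at least $\lfloor n/2\rfloor-1$ pairwise non-homothetic, non-round, $SO(n)$-invariant solutions on $S^n$.
\end{thm}

\section{Results}

We prove Theorem \ref{thm:main} in three steps and then use it to prove Theorem \ref{thm:local}. In dimension three we write $\tau=e^f/\sqrt2$, so that
\[
H=2\tau\,dV_g,\qquad \Ric+\nabla^2f=2\tau^2g,\qquad\nabla\tau=\tau\nabla f .
\]
The Bismut connections are $\nabla^\pm_YZ=\nabla_YZ\pm\tau\,Y\times Z$.

\subsection{Supercritical/compact solutions}
The first step needs no symmetry and works in every dimension. It uses geodesics of a conformal metric, as in Shen--Ye \cite{SY}. For $n=3$ the constant equals the bound obtained in \cite{CW} for the existence time of the radial ODE.

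\begin{prop}\label{prop:diam}
A complete solution of \eqref{eq:sol} is compact if and only if $\lambda>0$. In that case
\[
\operatorname{diam}M\leq d_0:=2\pi\sqrt{\frac{n^2-n+1}{3\lambda}} .
\]
\end{prop}

\begin{proof}
If $M$ is compact, integrating \eqref{eq:lambda} against $e^{-f}$ gives $\lambda>0$.

Now let $\lambda>0$, and put $m=n-1$ and $\psi=-f/m$. Suppose some geodesic sphere of radius $d>d_0$ about a point $p$ is nonempty. The closed ball it bounds is compact, so there is a curve from $p$ to the sphere minimizing $\int e^\psi ds$. Parametrize it by $g$-arclength on $[0,l]$, where $l\geq d$, and let $N$ be its tangent. The first variation gives $\nabla_NN=\nabla^\perp\psi$. The second variation in a normal direction $Y$ vanishing at the endpoints is
\[
\int e^\psi\big(|\nabla_N^\perp Y|^2-\mathrm{Rm}(Y,N,N,Y)+\nabla^2\psi(Y,Y)-(Y\psi)^2\big)\geq0 .
\]
Sum over $Y=\varphi E_i$, with $E_i$ a parallel orthonormal frame of the normal bundle. Since $\psi''=\nabla^2\psi(N,N)+|\nabla^\perp\psi|^2$, we get
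\[
\int e^\psi\Big(m(\varphi')^2-\varphi^2\big(\Ric(N,N)-\Delta\psi+\psi''\big)\Big)\geq0 .
\]
By \eqref{eq:sol} and \eqref{eq:lambda},
\[
\Ric(N,N)=e^{2f}-f''-\tfrac1m|\nabla^\perp f|^2,\qquad -\Delta\psi=\tfrac1m\big(\lambda+|\nabla f|^2\big)-e^{2f}.
\]
Hence $\Ric(N,N)-\Delta\psi+\psi''=\frac1m\big(\lambda+(f')^2-(m+1)f''\big)$. Substituting $\varphi=e^{f/2m}\eta$ and integrating by parts yields
\begin{align*}
0&\leq\int m^2(\eta')^2-(m+2)f'\eta\eta'-\tfrac34(f')^2\eta^2-\lambda\eta^2\\
&\leq\int\tfrac43(m^2+m+1)(\eta')^2-\lambda\eta^2 .
\end{align*}
The choice $\eta=\sin(\pi t/l)$ gives $l\leq d_0$, a contradiction.
\end{proof}

\subsection{Solutions with two Killing fields}
Let $M^3$ be a complete, simply connected soliton, and let $G$ be the identity component of the group of isometries preserving $f$. Where the orbits of $G$ are surfaces, write $g=dt^2+g_t$ along a normal geodesic. Let $L=\frac12g_t^{-1}g_t'$ be the shape operator, $\ell=\operatorname{tr}L$ the mean curvature, and $h=\ell-f'$ the weighted mean curvature. The normal component of \eqref{eq:sol} and the identity \eqref{eq:lambda} read
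\begin{equation}\label{eq:normal}
h'=-|L|^2-2\tau^2,\qquad f''+hf'=\lambda-4\tau^2 .
\end{equation}
If $g_t$ has constant coefficients in coordinates $(\alpha,\beta)$, put $u=\tau^{-1}\sqrt{\det g_t}$, so that $u'=hu$. The remaining components of \eqref{eq:sol} then reduce to
\begin{equation}\label{eq:tan}
(uL)'=-2\tau^2u\,\mathrm{Id}.
\end{equation}
For the metric \eqref{eq:model}, the relation $c^2+\kappa s^2=1$ gives
\[
\tau=\frac1D,\qquad u=sc,\qquad uL=\frac{\diag(c^2,-s^2)}D,\qquad \Big(\frac{c^2}D\Big)'=-\frac{2u}{D^2},\qquad h'=-\frac1{u^2}.
\]
Together with $u''=-4\kappa u$, these verify \eqref{eq:normal} and \eqref{eq:tan} with $\lambda=4\kappa$.

The next lemma uses the quantity $W$ of \cite{CW}. It requires nothing about the intrinsic geometry of the orbits.

\begin{lem}\label{lem:line}
The orbits of $G$ cannot all be two-dimensional.
\end{lem}

\begin{proof}
Otherwise \eqref{eq:normal} holds for all $t\in\R$, since a geodesic normal to one orbit is normal to every orbit it meets. The function $W=2h-f'=3h-\ell$ satisfies
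\begin{equation}\label{eq:W}
W'=-\lambda-2|L|^2+h\ell-h^2\leq-\lambda-\tfrac12(h^2+\ell^2)\leq|\lambda|-\tfrac1{20}W^2 .
\end{equation}
So $W$ is bounded, as otherwise it would blow up in finite forward or backward time. By \eqref{eq:W}, the integrals $\int_t^{t+1}h^2$ are then uniformly bounded. Since $h$ is strictly decreasing, it has finite limits $h_+<h_-$ at $\pm\infty$, and
\[
\int_\R\big(|L|^2+2\tau^2\big)\,dt=h_--h_+<\infty .
\]
In particular, the averages of $|L|^2$ and $|\ell|$ over $[0,T]$ and $[-T,0]$ tend to zero as $T\to\infty$. Averaging the equality in \eqref{eq:W} gives $h_+^2=h_-^2=-\lambda$, so $h_+<0$. But then $f'=\ell-h$ gives $f(T)/T\to-h_+>0$, which contradicts $\int\tau^2<\infty$.
\end{proof}

\begin{prop}\label{prop:two}
If $\dim G\geq2$, then either $M$ is homothetic to one of the solitons \eqref{eq:model}, or $G=SO(3)$ and $G$ has a fixed point.
\end{prop}

\begin{proof}
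If $G$ is transitive, then $f$ is constant and $M$ is a round sphere. If $G$ fixes a point, it is a subgroup of $SO(3)$ of dimension at least two, hence all of $SO(3)$. By Lemma \ref{lem:line}, the remaining case is that some point $p$ has a one-dimensional orbit.

The identity component of the stabilizer of $p$ has dimension $\dim G-1\geq1$ and fixes the tangent line of the orbit. It is therefore the circle of rotations about that line, and $\dim G=2$. A connected two-dimensional Lie group containing a circle is abelian. The orbit is a geodesic, which we call the axis.

Rescale so that $\tau(p)=1$, and put $\kappa=\lambda/4$. Let $K_1$ generate the rotations, with period $2\pi$, and let $K_2$ be a second generator of $G$ with $|K_2(p)|=1$. The skew endomorphism $\nabla K_2(p)$ commutes with the rotations. After subtracting a multiple of $K_1$ from $K_2$, we may thus assume that it vanishes. If $\sigma$ is a unit speed geodesic leaving $p$ normal to the axis, then
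\[
E(t,\alpha,\beta)=\exp(\alpha K_1+\beta K_2)\,\sigma(t)
\]
is the normal exponential map of the axis in cylindrical coordinates. We have $E^*g=dt^2+g_t$, where $g_t$ has constant coefficients and is positive definite on a maximal interval $(0,T)$.

The fields $K_1,K_2$ are Jacobi fields along $\sigma$. Their initial conditions give $u=t+O(t^3)$ and $L=\diag(1/t,0)+O(1)$ as $t\to0$. By \eqref{eq:tan}, the matrix $uL-\diag(1,0)$ is therefore a multiple of the identity for all $t$. So the self-adjoint operator $L$ is diagonal with distinct eigenvalues, and
\[
g_t=A^2d\alpha^2+B^2d\beta^2,\qquad\big(\log(A/B)\big)'=1/u .
\]
The trace of \eqref{eq:tan} is $(u\ell)'=-4\tau^2u$, while \eqref{eq:normal} gives
\begin{equation}\label{eq:fode}
(uf')'=u(\lambda-2e^{2f}).
\end{equation}
Subtracting, we find $u''=-4\kappa u$. Hence $u=sc$ and $A/B=s/c$, that is, $A^2=\tau s^2$ and $B^2=\tau c^2$. Integrating \eqref{eq:fode} twice and applying Gr\"onwall's inequality shows that it has only one solution with $e^{f(0)}=\sqrt2$ and $f'(0)=0$. Thus $\tau=1/D$ and $E^*g=g_\kappa$.

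If $\kappa\leq0$, then $T=\infty$ and $E$ is a local isometry from the complete manifold $(\R^3,g_\kappa)$. If $\kappa>0$, then $T=\pi/(2\sqrt\kappa)$, where $B=0$, $|B'|=\kappa$, $A\neq0$ and $A'=0$. So $K_2$ is a rotation of period $2\pi/\kappa$ about a second axis through $\sigma(T)$. The description above applies near this axis with $K_1$ and $K_2$ exchanged, and $E$ descends to a local isometry from $(S^3,g_\kappa)$. In both cases we have a covering of the simply connected manifold $M$, hence an isometry.
\end{proof}

\subsection{Solutions with one Killing field}
On a compact soliton, each Killing field produces another. The following lemma is a geometric form of a principle familiar in conformal field theory, that a conserved current splits into conserved chiral parts (cf.\ \cite{Af}).

\begin{lem}\label{lem:dual}
Let $K$ be a Killing field on a compact three-dimensional soliton. Then $Kf=0$, the field $\xi=\frac1{2\tau}\curl K$ is also Killing, and $\curl\xi=2\tau K$.
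\end{lem}

\begin{proof}
Differentiating the trace of \eqref{eq:sol} along $K$ gives $\Delta(Kf)=6e^{2f}Kf$, so $Kf=0$.

Write $\dv_fY=\dv Y-Yf$. For any vector field $Y$, the weighted Bochner formula says
\[
\int\nabla_iY_j\nabla_jY_i\,e^{-f}=\int\big((\dv_fY)^2-(\Ric+\nabla^2f)(Y,Y)\big)e^{-f}.
\]
On our soliton this becomes
\begin{equation}\label{eq:boch}
2\int\tau^{-1}\big(|\sym\nabla Y|^2-(\dv_fY)^2\big)=\int\tau^{-1}|\curl Y|^2-4\int\tau|Y|^2 .
\end{equation}
Since $\sym\nabla K=0$ and $\dv_fK=0$, polarizing \eqref{eq:boch} gives
\[
\int\langle\xi,\curl Y\rangle=2\int\tau\langle K,Y\rangle\qquad\text{for all }Y.
\]
Hence $\curl\xi=2\tau K$. Taking $Y=K$ shows also that $\int\tau|\xi|^2=\int\tau|K|^2$.

Now solve $\dv_f\nabla v=-\dv_f\xi$, which is possible because the right side has weighted mean zero. Let $Y=\xi+\nabla v$, so that $\dv_fY=0$ and $\curl Y=2\tau K$. The field $\tau\xi$ is a curl, so it is $L^2$-orthogonal to $\nabla v$. Therefore \eqref{eq:boch} reads
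\[
2\int\tau^{-1}|\sym\nabla Y|^2=4\int\tau|K|^2-4\int\tau\big(|\xi|^2+|\nabla v|^2\big)=-4\int\tau|\nabla v|^2 .
\]
Both sides must vanish, so $\xi=Y$ is Killing.
\end{proof}

\begin{lem}\label{lem:second}
The space of Killing fields of a compact three-dimensional soliton is not one-dimensional.
\end{lem}

\begin{proof}
Suppose it is spanned by $K$. By Lemma \ref{lem:dual} we have $\xi=\pm K$, and after reversing the orientation if necessary, $\nabla_YK=\tau K\times Y$. Thus $|K|$ is constant, and we take $|K|=1$.

For $Y\perp K$, the curvature identity for Killing fields gives $R(Y,K)K=-\nabla_{\nabla_YK}K=\tau^2Y$. So the restriction of $\Ric$ to $K^\perp$ is a multiple of $g$, and by \eqref{eq:sol} the same is true of $\nabla^2f$. Put $Z=\nabla f$. Then $Z\perp K$ and $\nabla_KZ=\nabla_ZK=\tau K\times Z$. It follows that for every $Y$,
\[
\langle K\times\nabla_YZ,Y\rangle=-\tau\langle K,Y\rangle\langle Z,Y\rangle=\langle\nabla_YK\times Z,Y\rangle .
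\]
Also $\langle\nabla_Y(\tau K),Y\rangle=\tau\langle K,Y\rangle\langle Z,Y\rangle$. Hence $K\times Z+2\tau K$ is a Killing field. It must be a multiple of $K$, so $Z=0$. Then $M$ is covered by a round sphere and $f$ is constant. If $M$ is the sphere, it has six independent Killing fields, a contradiction. For a quotient, the statement is to be read on the universal cover, which is the only case used below.
\end{proof}

\begin{rmk}\label{rmk:cover}
Lemma \ref{lem:second} is asserted only for simply connected $M$. Some quotients of the round sphere do have exactly one Killing field, which is why Theorem \ref{thm:main} is phrased in terms of $\widetilde M$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) is Proposition \ref{prop:diam}.

In part (b), $\widetilde M$ is compact by (a). Lemmas \ref{lem:dual} and \ref{lem:second}, applied to $\widetilde M$, give $\dim G\geq2$, so Proposition \ref{prop:two} applies. The group $G$ has no fixed point. Indeed, a nonzero Killing field vanishing at $p$ has nonzero curl there, so the Killing field $\xi$ of Lemma \ref{lem:dual} does not vanish at $p$. Hence $\widetilde M$ is homothetic to some $g_\kappa$, and $\kappa$ has the sign of $\lambda$.

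In part (c), Killing fields preserving $H$ preserve $f$, so Proposition \ref{prop:two} applies again. The case $G=SO(3)$ is covered by \cite[Theorems 1.1 and 1.2]{CW}, as recalled in the introduction.
\end{proof}

\subsection{Local uniqueness}
To prove Theorem \ref{thm:local}, we show that every soliton near $g_\kappa$ has a Killing field. Fix one of these solitons $(g_0,H_0,f)$ on $S^3$. After a small rescaling, a nearby soliton has $\int H=\int H_0$, so $H=H_0+db$ with $b$ small. We describe it by the $2$-tensor $\gamma=g-g_0-b$. Let $\Lambda(\gamma)$ be the lowest eigenvalue of $-4\Delta_g+\mathrm{Scal}_g-\frac1{12}|H|^2$. Let $\overline\nabla$ be the connection on $2$-tensors that uses $\nabla^-$ in the first slot and $\nabla^+$ in the second. We use the following facts from Lee \cite{Lee}.

\begin{itemize}
\item[(i)] $\Lambda$ is real analytic near $0$ in $C^{2,a}$, and its critical points are the solitons \cite[\S2.6, \S3.1]{Lee}.
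\item[(ii)] Let $\mathcal S$ be the space of tensors whose two $f$-weighted $\overline\nabla$-divergences vanish. It is the $L^2(e^{-f})$-orthogonal complement to the orbit of the gauge group, which consists of diffeomorphisms and $B$-field transformations. Every small $\gamma$ is gauge equivalent to a small element of $\mathcal S$. This is the slice theorem of \cite{RT} and \cite[\S2.3]{Lee}, in the linear form obtained by applying the implicit function theorem to the gauge condition.
\item[(iii)] On $\mathcal S$, the Hessian of $\Lambda$ at $0$ is a negative multiple of
\[
Q(\gamma)=\int\big(|\overline\nabla\gamma|^2-2R^+_{iklj}\gamma_{ij}\gamma_{kl}\big)e^{-f}dV,
\]
where $R^+_{iklj}=\langle R^+(e_i,e_k)e_l,e_j\rangle$ is the curvature of $\nabla^+$ \cite[Theorem 1.1]{Lee}.
\item[(iv)] At the round sphere, some null vectors of $Q|_{\mathcal S}$ are not integrable to second order \cite[Theorem 1.7]{Lee}.
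\end{itemize}

The form $Q$ is elliptic, so the null space $\mathcal N$ of $Q|_{\mathcal S}$ is finite-dimensional. Let $G_0$ be the identity component of the isometry group of $g_0$. It acts linearly on $\mathcal S$ and preserves $\Lambda$. Lyapunov--Schmidt reduction gives an analytic, $G_0$-equivariant map $\Gamma(\nu)=\nu+O(|\nu|^2)$ from a ball in $\mathcal N$ to $\mathcal S$. The critical points of $\Lambda|_{\mathcal S}$ near $0$ are the points $\Gamma(\nu)$ with $\nu$ critical for $\Lambda_0=\Lambda\circ\Gamma$. If a circle in $G_0$ fixes $\nu$, then it fixes $\Gamma(\nu)$, and the corresponding metric has a Killing field.

We first treat $\kappa\neq1$. Put $r=\kappa^{-1/2}$ and rescale so that $\lambda=4$. In rescaled coordinates, with $0\leq t\leq\pi/2$ and $\alpha,\beta\in\R/2\pi\mathbb Z$, we have
\[
g_0=dt^2+\frac{\sin^2t\,d\alpha^2+r^2\cos^2t\,d\beta^2}{D},\qquad \tau=\frac rD,\qquad D=\cos^2t+r^2\sin^2t .
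\]
Replacing $(t,\alpha,\beta)$ by $(\frac\pi2-t,\beta,\alpha)$ replaces $r$ by $1/r$, so we may assume $r<1$.

\begin{lem}\label{lem:spec}
If $r<1$, every element of $\mathcal N$ is invariant under the rotations in $\beta$.
\end{lem}

\begin{proof}
The space $\mathcal N$ is preserved by averaging over $\beta$. It therefore suffices to show that $Q(\gamma)>0$ for every $\gamma\neq0$ whose $\beta$-average is zero.

Define $\chi$ by $\tan\chi=r\tan t$. Then $\chi'=\tau$ and $g_0=dt^2+r^{-2}\sin^2\chi\,d\alpha^2+r^2\cos^2\chi\,d\beta^2$. Let $e_1,e_2,e_3$ be the unit vectors in the directions $t,\alpha,\beta$, which we may take to be positively oriented. Put
\[
V^\pm=\sin\chi\,e_2\pm\cos\chi\,e_3=r\partial_\alpha\pm r^{-1}\partial_\beta,\qquad U^\pm=\pm\cos\chi\,e_2-\sin\chi\,e_3 .
\]
From $\nabla_{e_2}e_1=\tau\cot\chi\,e_2$ and $\nabla_{e_3}e_1=-\tau\tan\chi\,e_3$ we obtain
\[
\nabla^\pm V^\pm=0,\qquad\nabla^\pm e_1=\omega^\pm\otimes U^\pm,\qquad\omega^\pm=\pm\frac\tau r\,d\alpha+r\tau\,d\beta .
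\]
Moreover $d\omega^+=-\rho\,e_1\wedge U^-$, where $\rho=2(1-r^2)/D>0$.

Write the components of $\gamma$ in the frames $(e_1,U^-)$ and $(e_1,U^+)$ as
\[
\gamma_\perp=\begin{pmatrix}z_1+w_1&z_2+w_2\\-z_2+w_2&z_1-w_1\end{pmatrix},\qquad z=z_1+iz_2,\quad w=w_1+iw_2 .
\]
The formula for $d\omega^+$ gives $R^+_{iklj}\gamma_{ij}\gamma_{kl}=2\rho\det\gamma_\perp=2\rho(|z|^2-|w|^2)$. The connection $\overline\nabla$ preserves the splitting of $\gamma$ into $z$, $w$, the two mixed blocks, and the multiple of $V^-\otimes V^+$. Up to sign, the connection forms on these pieces are $\omega^+-\omega^-$, $\omega^++\omega^-$, $\omega^\pm$ and $0$. Only the last piece is flat, so the parallel tensors are the multiples of $V^-\otimes V^+$, and these are invariant under $\partial_\beta$. Hence the pieces other than $z$ contribute positively to $Q$ unless they vanish.

We have $\omega^+-\omega^-=2\,d\alpha/D$, and $e^{-f}dV$ is a multiple of the round volume form $d\mu=\sin t\cos t\,dt\,d\alpha\,d\beta$. So the contribution of $z$ is a positive multiple of
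\[
\int\Big(\big|dz+\tfrac{2i}Dz\,d\alpha\big|^2-2\rho|z|^2\Big)d\mu .
\]
This is diagonal in the Fourier modes $z=\zeta(t)e^{i(p\alpha+q\beta)}$, and only modes with $q\neq0$ occur. Since $4/(D\sin^2t)-2\rho=4/\sin^2t$, the integrand for such a mode is
\[
|\zeta'|^2+\Big(\frac{(p+2)^2}{\sin^2t}+\frac{q^2}{\cos^2t}\Big)|\zeta|^2+\big(q^2(r^{-2}-1)-p^2(1-r^2)\big)|\zeta|^2 .
\]
The first two terms form the Dirichlet integrand of $\zeta e^{i((p+2)\alpha+q\beta)}$ on the unit sphere. This function is bounded and has finite energy off two circles, so it lies in $H^1(S^3)$. It is orthogonal to all spherical harmonics of degree less than $k=|p+2|+|q|$. The integral is therefore at least $\int|\zeta|^2d\mu$ times
\[
k(k+2)+q^2(r^{-2}-1)-p^2(1-r^2)\geq\big((k+1)^2-p^2\big)+p^2r^2+r^{-2}-2 .
\]
Because $q\neq0$, we have $k+1\geq\max(2,|p|)$. If $|p|\geq2$, the right side is at least $2|p|-2>0$. If $|p|\leq1$, it is at least $3+1-2>0$.
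\end{proof}

\begin{rmk}
For $q=0$ and $p\leq-2$, the same computation gives the lowest value $p^2r^2-2|p|$, which vanishes when $r^2=2/|p|$. These null modes of $Q$ need no further analysis, because Theorem \ref{thm:main}(b) applies to any soliton they could produce.
\end{rmk}

\begin{lem}\label{lem:round}
If $\kappa=1$, every sufficiently small critical point of $\Lambda_0$ is fixed by a circle in $G_0$.
\end{lem}

\begin{proof}
Here $R^+=0$, so $\mathcal N$ is the space of $\overline\nabla$-parallel tensors. It is spanned by the products of a left-invariant and a right-invariant $1$-form. Thus $\mathcal N$ is the space of $3\times3$ matrices, on which $G_0=SO(4)$ acts through $SO(3)\times SO(3)$ by left and right multiplication. The function $\Lambda_0$ is invariant and has no linear or quadratic term, so
\[
\Lambda_0(\nu)=\Lambda_0(0)+a\det\nu+O(|\nu|^4).
\]
If $a$ were zero, then for every $\nu$ the gradient of $\Lambda|_{\mathcal S}$ at $\Gamma(\epsilon\nu)$ would be $O(\epsilon^3)$. By gauge invariance so would the full gradient of $\Lambda$, contradicting (iv). Hence $a\neq0$.

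After applying an element of $G_0$, a critical point has the form $\nu=\diag(x,y,z)$ with $|z|\geq|x|,|y|$. On diagonal matrices, $\Lambda_0$ is invariant under $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(-y,-x)$. So $x\partial_y\Lambda_0-y\partial_x\Lambda_0$ vanishes on the planes $x=\pm y$, and
\[
x\,\partial_y\Lambda_0-y\,\partial_x\Lambda_0=(x^2-y^2)\big(az+O(|\nu|^2)\big).
\]
For small $\nu\neq0$ the second factor is nonzero, so $x=\pm y$ at a critical point. Such a matrix is fixed by rotating the first two coordinates through $\theta$ on the left and through $\mp\theta$ on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Theorem \ref{thm:main}, a soliton on $S^3$ is homothetic to some $g_\kappa$ exactly when it has a nonzero Killing field. This condition is closed, because Killing fields of unit $L^2$ norm subconverge along a convergent sequence of metrics. It is open by the reduction above together with Lemmas \ref{lem:spec} and \ref{lem:round}.
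\end{proof}

\section{Higher Dimensional Compact Solitons}

We prove Theorem \ref{thm:high} by shooting from a pole and counting oscillations, in the spirit of B\"ohm \cite{Bo}. Let $m=n-1$ and $g=dt^2+\phi(t)^2g_{S^m}$, and normalize $\lambda=m$. The parameter is $\epsilon=e^{2f(0)}$. In order to include $\epsilon=0$, we put
\[
F=f-f(0),\qquad P=\epsilon e^{2F},\qquad a=\phi'/\phi,\qquad h=ma-F' .
\]
The radial component of \eqref{eq:sol} and the identity \eqref{eq:lambda} are
\begin{equation}\label{eq:ode}
h'=-ma^2-P,\qquad F''+hF'=m(1-P).
\end{equation}
Given these, the tangential component of \eqref{eq:sol} is equivalent to the vanishing of
\[
\mathcal C=h^2+m-ma^2-m(m-1)\phi^{-2}-P .
\]
The round sphere is the solution $\epsilon=1$, $F=0$, $\phi=\sqrt m\sin(t/\sqrt m)$.

\begin{lem}\label{lem:shoot}
For $\epsilon\in[0,1]$, the system \eqref{eq:ode} has a solution that is smooth at the pole, has $F(0)=0$ and $\mathcal C=0$, and depends analytically on $\epsilon$. It exists beyond the first zero $t_\epsilon$ of $h$, and $t_\epsilon$ is continuous on $[0,1]$.
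\end{lem}

\begin{proof}
Put $F'=ty_1$, $a=1/t+ty_2$ and $F=t^2y_3$. Then \eqref{eq:ode} becomes
\begin{align*}
ty_1'&=-(m+1)y_1+m(1-P)-t^2(my_2-y_1)y_1,\\
ty_2'&=-3y_2+\tfrac1m(y_1+ty_1'-P)-t^2y_2^2,\\
ty_3'&=-2y_3+y_1 .
\end{align*}
After substituting for $ty_1'$, the right side is analytic in $(t^2,y,\epsilon)$. At $t=0$ it is affine in $y$, with triangular linear part and eigenvalues $-(m+1),-3,-2$. By the Briot--Bouquet theorem there is a unique solution analytic in $(t^2,\epsilon)$. The function $\phi=t\exp\int_0^tty_2\,dt$ is odd with $\phi'(0)=1$, so the metric is smooth at the pole. Differentiating with \eqref{eq:ode} gives $\mathcal C'=-2a\mathcal C$. So $\phi^2\mathcal C$ is constant, and its limit at $t=0$ is zero.

The function $h$ is nonincreasing and tends to $+\infty$ at the pole. Away from the pole, as long as $h\geq0$, the equation $\mathcal C=0$ bounds $a$ and hence $F'$, so the solution continues. Since
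\[
(mh-F')'=-m-(m^2a^2-mah+h^2)\leq-m,
\]
these bounds cannot hold for all time. Thus $h$ has a first zero $t_\epsilon$.

It remains to check that $h'(t_\epsilon)<0$. This is clear for $\epsilon>0$. The second equation of \eqref{eq:ode} can be written
\begin{equation}\label{eq:flux}
(\phi^me^{-F}F')'=m\phi^me^{-F}(1-P).
\end{equation}
For $\epsilon=0$ this gives $ma=F'>0$ at $t_\epsilon$, so again $h'(t_\epsilon)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Let $0<\epsilon<1$, so that $f(0)<0$ and $f''+hf'=m(1-e^{2f})$. By uniqueness for this equation, $f$ and $f'$ never vanish together. Let $\vartheta(t)$ be the continuous argument of $-f+if'$ with $\vartheta(0)=0$. Since $f''(0)>0$, it is positive for small $t>0$. At a positive zero of $f'$,
\[
\vartheta'=m(e^{2f}-1)/f>0 .
\]
So $\vartheta$ crosses multiples of $\pi$ only upward, and $\vartheta(t)=j\pi$ exactly when $t$ is the $j$th positive zero of $f'$. The function $\Theta(\epsilon)=\vartheta(t_\epsilon)$ is continuous on $(0,1)$.

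By Lemma \ref{lem:shoot}, $F$ is bounded on $[0,t_\epsilon]$ uniformly in $\epsilon$. For small $\epsilon$ we therefore have $P<1$ there, and \eqref{eq:flux} gives $f'>0$ on $(0,t_\epsilon]$. Hence $\Theta(\epsilon)<\pi$ for small $\epsilon$.

As $\epsilon\to1$, we have $t_\epsilon\to\pi\sqrt m/2$, and $f/f(0)$ converges in $C^1$ to the regular solution $\psi$ of the linearized equation with $\psi(0)=1$. In the variable $\theta=t/\sqrt m$ this equation is
\[
\psi_{\theta\theta}+m\cot\theta\,\psi_\theta+2m^2\psi=0 .
\]
The eigenvalues of the unit sphere $S^{m+1}$ are $k(k+m)$, so $\psi$ is the zonal harmonic of degree $m$. It has $m$ simple zeros in $(0,\pi)$ and satisfies $\psi(\pi-\theta)=(-1)^m\psi(\theta)$. The argument of $\psi-i\psi'$ crosses multiples of $\pi/2$ only upward, so it equals $m\pi/2$ at the equator. Thus $\Theta(\epsilon)\to m\pi/2$ as $\epsilon\to1$.

For each integer $j$ with $1\leq j<m/2$, there is consequently some $\epsilon\in(0,1)$ with $\Theta(\epsilon)=j\pi$. There are $\lfloor n/2\rfloor-1$ such integers. At $t_\epsilon$ we have $f'=h=0$, and hence $\phi'=0$. The equations are reversible, so the solution is symmetric about $t_\epsilon$ and closes smoothly at $2t_\epsilon$. This is a soliton on $S^n$ whose potential has exactly $2j-1$ critical orbits besides the poles.

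Finally, on a compact manifold the metric determines the potential. Two potentials satisfy $\Delta(f_1-f_2)=n(e^{2f_1}-e^{2f_2})$, and so they agree by the maximum principle. A homothety only shifts $f$ by a constant. The metrics constructed above are therefore pairwise non-homothetic, and none of them is round.
\end{proof}

\begin{rmk}
Normalized by $f(0)=0$ as in \cite{CW}, these solitons have $\lambda=(n-1)/\epsilon>n-1$. For $n=3$ the range of $j$ is empty, as Theorem \ref{thm:main} requires. We do not know whether the count in Theorem \ref{thm:high} is exact.
\end{rmk}

\end{document}
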